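\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hc}{H}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{The Chebotarev invariant of a permutation group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elements of a finite group $G$ invariably generate $G$ if they generate it however they are replaced by conjugates. The Chebotarev invariant $C(G)$ is the expected number of random elements needed for this to happen. Lucchini proved that $C(G)=O(\sqrt{|G|})$, and Lucchini and Tracey studied the groups which come close to this bound. In this paper we find the optimal exponent in terms of the degree: every permutation group $G$ of degree $n$ satisfies $C(G)\le n^{1+o(1)}$. The main ingredient is that, on any composition factor of a modular permutation module of dimension $n$, a proportion at least $n^{-1-o(1)}$ of the group elements have eigenvalue $1$.
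\end{abstract}
\maketitle

\section{Introduction}
A subset $\{g_1,\dots,g_d\}$ of a finite group $G$ \emph{invariably generates} $G$ if it generates $G$ whenever each $g_i$ is replaced by a conjugate \cite{dixon,KLS}. Draw elements of $G$ independently and uniformly until they invariably generate $G$. The expected number of draws is the \emph{Chebotarev invariant} $C(G)$.

Kowalski and Zywina \cite{KZ} introduced $C(G)$ as a model for the number of Frobenius classes needed to certify a Galois group. They showed that $G_q:=\F_q\rtimes\F_q^\times$ satisfies $C(G_q)\sim q$, and conjectured that $C(G)=O(\sqrt{|G|})$. After work of Kantor, Lubotzky and Shalev \cite{KLS}, this was proved by Lucchini \cite{AL}. Lucchini and Tracey then found the asymptotically optimal constant \cite{LT1}, and investigated the groups for which $C(G)$ is comparable with $\sqrt{|G|}$ \cite{LT2}.

A Galois group, however, usually arises as a group of permutations of the $n$ roots of a polynomial. Its order may be exponential in $n$ or larger, and the bounds above then say little about the efficiency of the method. In this paper we prove that the groups $G_q$, which have degree $q$, are essentially the worst examples with respect to the degree as well.

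\begin{thm}\label{Main} For each $\epsilon>0$ there is a constant $c_\epsilon$ such that $C(G)\le c_\epsilon n^{1+\epsilon}$ for every $n$ and every subgroup $G$ of $\Sym(n)$.
\end{thm}

Thus the largest Chebotarev invariant of a permutation group of degree $n$ is $n^{1+o(1)}$. We do not know whether $C(G)=O(n)$.

Cameron and Cohen \cite{CC} showed that a proportion at least $1/|G:M|$ of the elements of $G$ lie in no conjugate of a given proper subgroup $M$. The reciprocal of this proportion is at most $C(G)$. So we can replace the index of $M$, which may be exponential in $n$, by the degree of $G$.

\begin{cor} Let $M<G\le \Sym(n)$. The proportion of elements of $G$ lying in no conjugate of $M$ is at least $c_\epsilon^{-1}n^{-1-\epsilon}$.
\end{cor}

As in \cite{AL}, the main difficulty is to find elements fixing non-zero vectors in abelian chief factors. We do this by means of the following result.

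\begin{thm}\label{Linear} For each $\epsilon>0$ there is a constant $\delta_\epsilon>0$ with the following property. Let $G$ be a finite group, let $\K=\overline{\F}_p$, and let $V$ be an irreducible $\K G$-module which occurs at least $\mu\geq1$ times as a composition factor of a permutation module of dimension $n$. Then
$$\frac1{|G|}\sum_{g\in G}\min\{\dim C_V(g),\mu\}\geq \delta_\epsilon\,\mu\, n^{-1-\epsilon}.$$
\end{thm}

This is easy if $p$ does not divide $|G|$, for then a point stabiliser fixes a non-zero vector of $V$. In general $V$ need be neither a submodule nor a quotient of the permutation module, and that argument fails. Our proof uses Clifford theory and the generalised Fitting subgroup, as do \cite{LT2} and Garzoni's lower bounds in terms of $|V|$ \cite{Gar}. The new feature is an induction which passes to subgroups while losing almost nothing in the proportion of elements with eigenvalue $1$. It depends on the classification of finite simple groups.

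Section \ref{Comp} collects facts about composition factors. Sections \ref{Cosets} and \ref{Simple} contain the estimates which allow us to pass to subgroups. We prove Theorem \ref{Linear} in Section \ref{LinearProof}, and Theorem \ref{Main} in Section \ref{MainProof}.

\section{Composition factors of permutation groups}\label{Comp}
All groups are finite, logarithms are to base $2$, and $c$ denotes an absolute constant which may change from line to line. For a non-abelian simple group $T$, let $m(T)$ be the least index of a proper subgroup. We use the standard information on orders, minimal degrees and representations in \cite[Chapter 5]{KL}. In particular $|\Out(T)|<m(T)$ and $|\Out(T)|\le m(T)^{o(1)}$, while $\log|T|\le m(T)^{o(1)}$ if $T$ is of Lie type. A faithful action of $T_1\times\dots\times T_j$ has degree at least $\sum m(T_i)$, and at least $\prod m(T_i)$ if it is transitive \cite[5.2.7]{KL}.

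For each $T$ and each prime $p$, fix a prime divisor $r_p(T)\neq p$ of $|T|$ as follows.
\begin{enumerate}[(a)]
\item If $T=\alt(m)$ with $m$ sufficiently large, take it in $[m-m^{0.6},m-3]$. This interval contains arbitrarily many primes as $m$ grows \cite{BHP}.
\item If $T$ is classical of sufficiently large rank over $\F_q$, take a primitive prime divisor of $q^e-1$. Here $e$ is one of the two largest odd integers less than the Witt index (the dimension, in the linear case).
\item Otherwise the choice is arbitrary.
\end{enumerate}
There is an absolute constant $c_0\geq6$ such that, in cases (b) and (c), the normaliser of a Sylow $r_p(T)$-subgroup of $T$ has order at most $m(T)^{c_0-1}$. Give weight $|T|$ to an abelian simple group $T$, and weight $m(T)^{c_0}$ to a non-abelian one. We write $\lambda(G)$ for the product of the weights of the composition factors of $G$.

\begin{lemma}\label{Supp} Let $N\trianglelefteq G$ be perfect with $N/Z(N)\cong T^j$, and let $A$ be a Sylow $r_p(T)$-subgroup of $N$. Then $G=NG_1$ for a subgroup $G_1$ such that $AC_G(N)\le G_1\le N_G(A)$ and $\lambda(G_1)\le 2^{-j}\lambda(G)$.
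\end{lemma}
\begin{proof} We may assume that $Z(N)=1$. In case (a) take $G_1=N_G(A)$. Then $\lambda(G_1\cap N)\le(24m^{2+0.6c_0})^j\le2^{-j}\lambda(N)$. Otherwise take $G_1$ minimal subject to $G=NG_1$ and $AC_G(N)\le G_1\le N_G(A)$. By the Frattini argument $G_1\cap N$ is soluble, and its order is at most $m(T)^{(c_0-1)j}$.
\end{proof}

\begin{lemma}\label{Lambda} There is an absolute constant $c_1$ such that the following hold.
\begin{enumerate}[(i)]
\item $\lambda(G)$ is at most $n^{c_1}$ if $G$ is primitive of degree $n$, at most $2^{c_1j}$ if $G\le\Sym(j)$, and at most $|W|^{c_1}$ if $G\le GL(W)$ is completely reducible.
\item $\lambda(S)\le\lambda(G)|G:S|^{c_1}$ whenever $S\le G$.
\end{enumerate}
\end{lemma}
\begin{proof} Eberhard, Maini, Sabatini and Tracey \cite{EMST}, extending a theorem of Pyber, prove that the product of the minimal degrees of the composition factors of a primitive group of degree $n$ is less than $n^5$. This gives the first bound in (i). For the others, apply it to $\alt(5)\wr G$ and $W\rtimes G$ when $G$ is transitive or irreducible, and take subdirect products.

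For (ii), intersect $S$ with a composition series of $G$. By induction on $|G|$, it suffices to show that $\lambda(S)\le|T:S|^{c}$ when $S$ is maximal in a non-abelian simple group $T$. By \cite{Lie}, either $|T|\le|T:S|^9$, or $S$ stabilises a subset or partition in $\alt(m)$, or $S$ is a subspace subgroup of a classical group. The first case is clear. For subsets $\lambda(S)\le m^c$. For partitions $\lambda(S)\le2^{cm}$ and $|T:S|\geq2^{m/2-1}$. For subspace subgroups in characteristic $\ell$ we have $\lambda(S)\le|O_\ell(S)|\,m(T)^c$ and $|O_\ell(S)|\le|T:S|$.
\end{proof}

\begin{lemma}\label{Chief} Let $G\le\Sym(n)$ and let $p$ be prime. There is a permutation $\F_pG$-module of dimension at most $2c_1n\log n$ whose composition factors include, with multiplicity, all the factors of $p$-power order in a chief series of $G$.
\end{lemma}
\begin{proof} We may assume that $G$ is transitive. Let $\Delta$ be a minimal block of size $r>1$, let $R$ be the primitive group induced on $\Delta$, and let $N\le R^{n/r}$ be the kernel of the action on the blocks.

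Every abelian chief factor $W$ of $R$ has order at most $r$. If $R$ is affine, this follows from the bound $|H/H'|<|U|$ for completely reducible groups $H\le GL(U)$ \cite{AG}, applied to normal subgroups of a point stabiliser. If $R$ has socle $T^j$ with $T$ non-abelian, then $W$ is an elementary abelian section of $\Out(T)^j$ or of $\Sym(j)$, so $|W|\le m(T)^j\le r$.

A chief series of $R$ has length at most $c_1\log r$, and it induces a $G$-invariant filtration of $N$. The layer belonging to a non-abelian factor is trivial or subdirect, so it has no abelian composition factors. The layer belonging to a $p$-factor $W$ embeds in $W{\uparrow}_{G_\Delta}^G$. This is a quotient of the permutation module $\F_p[W]{\uparrow}_{G_\Delta}^G$, which has dimension at most $n$. Now apply induction to $G/N\le\Sym(n/r)$.
\end{proof}

\section{Cosets with many elements fixing a non-zero vector}\label{Cosets}
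Fix $\K=\overline{\F}_p$ and an integer $\mu\geq1$. None of our constants will depend on $p$ or $\mu$. For a $\K G$-module $V$, put
$$f(g)=f_V(g):=\min\{\dim C_V(g),\mu\},\qquad \beta(G,V):=\E_{g\in G}f_V(g),$$
where $\E$ denotes the average. If $S\le G$ and $U$ is a section of $V{\downarrow}_S$, then $f_U\le f_V$ on $S$, so $\beta(G,V)\geq\beta(S,U)/|G:S|$. If $g$ normalises $N$, then counting the $N$-conjugates of $g$ gives
\begin{equation}\label{Class}\E_{x\in N}f(xg)\geq f(g)/|C_N(g)|.\end{equation}
We also note that if $X$ is a random variable with $0\le X\le D$, then
\begin{equation}\label{Concave}D\cdot\E\min\{X,\mu\}\geq\E X\cdot\min\{D,\mu\}.\end{equation}

\begin{lemma}\label{Commuting} Let $U_1,\dots,U_t$ be pairwise commuting subgroups of order at most $M$, each normalised by $g$, whose product $U$ acts semisimply on $V$. Then $\E_{x\in U}f(xg)\geq(t+2)^{-a}f(g)$, where $a$ depends only on $M$.
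\end{lemma}
\begin{proof} Write $x=x_1\cdots x_t$, with the $x_i\in U_i$ independent and uniform. From each $\langle g\rangle$-orbit of homogeneous components of $V{\downarrow}_U$ choose one, say $\theta\otimes Y$ with $\theta=\theta_1\otimes\dots\otimes\theta_t$, and let $k$ be the length of the orbit. The orbit contributes $\dim C_{\theta\otimes Y}((xg)^k)$ to $\dim C_V(xg)$.

Now $(xg)^k$ acts on $\theta\otimes Y$ as $A(x)\otimes B$, where $A(x)=\bigotimes A_i(x_i)$ and $B$ is independent of $x$. A bounded power of $g$ centralises $U$. So, after rescaling, we may assume that $A_i(x_i)^e=1$ for all $i$ and $x_i$, where $e$ depends only on $M$. For an eigenvalue $\xi$ of $A(1)$, let $m_x(\xi)$ be its algebraic multiplicity in $A(x)$, and let $b(\xi)=\dim\ker(B-\xi^{-1})$. Summing over the orbits and over $\xi$, set
$$X(x):=\sum m_x(\xi)b(\xi)\qquad\text{and}\qquad D:=\sum (\dim\theta)\, b(\xi).$$
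Then $X(x)\le D$ and $\dim C_V(g)\le X(1)\le D$. The Jordan blocks of $A(x)$ have size at most $e$, so $\dim C_V(xg)\geq X(x)/e$.

Write $\xi=\prod\xi_i^0$, where $\xi_i^0$ is an eigenvalue of $A_i(1)$. Choose an eigenvalue $\xi_i$ of $A_i(x_i)$ at random, according to multiplicity. The $\xi_i$ are independent $e$th roots of unity, and $\xi_i=\xi_i^0$ with probability at least $M^{-2}$. Any sequence of $e$ such roots has a non-empty subsequence with product $1$. So, whatever the outcome, we can make $\prod\xi_i$ equal to $\xi$ by resetting fewer than $e$ of the $\xi_i$ to $\xi_i^0$. There are at most $(t+1)^e$ possible sets of indices to reset, and hence
$$\E\, m_x(\xi)/\dim\theta=\Pr\big(\textstyle\prod\xi_i=\xi\big)\geq(M^2(t+1))^{-e}.$$
Thus $\E X\geq(M^2(t+1))^{-e}D$, and the result follows from (\ref{Concave}).
\end{proof}

\begin{lemma}\label{Local} Let $N$ act semisimply on $V$, and suppose that $N$ is a product of normal subgroups $N_1,\dots,N_j$ of order at most $M$ which are permuted by $g$. Assume that each $N_i$ commutes with all but at most $M$ of the others, and that every product of some of the $N_i$ has centre of order at most $M$. If $j$ is large in terms of $M$ and $\epsilon$, then $\E_{x\in N}f(xg)\geq2^{-\epsilon j}f(g)$.
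\end{lemma}
\begin{proof} Choose $d$ with $(M!)^{1/d}\le2^{\epsilon/2}$. Let $N^-$ be the product of the $N_i$ lying in $\langle g\rangle$-orbits of length at most $d$, and let $N^+$ be the product of the rest. The products over the individual short orbits have bounded order, and can be divided into boundedly many pairwise commuting families. Applying Lemma \ref{Commuting} to each family in turn gives $\E_{x\in N^-}f(xg)\geq(j+2)^{-a'}f(g)$, where $a'$ depends only on $M$ and $\epsilon$.

For $h\in Ng$, an element of $C_{N^+}(h)$ is determined modulo $Z(N^+)$ by its action on one $N_i$ from each long orbit. Hence $|C_{N^+}(h)|\le M2^{\epsilon j/2}$, and we conclude by (\ref{Class}).
\end{proof}

Let $\ell\ne p$ be prime. We call an $\ell$-group $E$ \emph{symplectic} if it is extraspecial, of exponent $\ell$ when $\ell$ is odd, or if it is the central product of an extraspecial $2$-group with a cyclic group of order $4$. Commutation makes $W=E/Z(E)$ a symplectic space. In the next two lemmas, $E$ is such a group and $C_V([E,E])=0$.

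\begin{lemma}\label{Extra} If $g$ normalises $E$, and $\dim W$ is large in terms of $\epsilon$, then $\E_{x\in E}f(xg)\geq|W|^{-\epsilon}f(g)$.
\end{lemma}
\begin{proof} Let $W_0$ be the generalised $1$-eigenspace of $g$ on $W$, with preimage $E_0$. Every coset of $E_0$ in $Eg$ is $E$-conjugate to $E_0g$, so we may average over $E_0$.

Suppose first that $g$ does not preserve the form. Then $\ell$ is odd and $E_0$ is elementary abelian. Consider a $\langle g\rangle$-orbit of weights of $E_0$ on $V$. It contributes equally to $\dim C_V(xg)$ and to $\dim C_V(g)$ whenever $x$ lies in the kernel of the product of these weights. This has probability at least $1/\ell$, so the average is at least $f(g)/\ell$ by (\ref{Concave}).

Otherwise $W_0$ is non-degenerate, and is an orthogonal sum of $g$-invariant subspaces on each of which $g$ has at most two Jordan blocks. Put $d=\lceil4/\epsilon\rceil$. Let $E^-$ be the preimage of the sum of the summands of dimension at most $d$, and let $E^+$ be the preimage of the sum of the rest. By (\ref{Class}), averaging over $E^+$ loses a factor of at most $\ell^2|W|^{2/d}$. If $\ell\le2d$, then by Lemma \ref{Commuting} averaging over $E^-$ loses at most a bounded power of $\dim W+2$.

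Finally, let $\ell>2d$. The $\ell'$-part of $g$ centralises $E^-$, and its $\ell$-part generates with $E^-$ a group of class at most $2d$. By the Hall--Petrescu formula, $(xg)^\ell=g^\ell$ for all $x\in E^-$. Hence
$$\sum_{z\in Z(E)}\dim C_V(zxg)=\dim C_V(g^\ell)\geq\dim C_V(g),$$
and averaging over $E^-$ loses a factor of at most $\ell$.
\end{proof}

We also need a standard fact of Hall--Higman type \cite{HH}.

\begin{lemma}\label{HallHigman} Let $r\neq\ell$ be an odd prime, and let $L$ be an elementary abelian $r$-group which normalises $E$, centralises $Z(E)$ and acts faithfully on $W$. If $V\ne0$, then $C_V(L)\neq0$, unless $\ell=2$ and $|C_{[W,L]}(L_0)|=(r-1)^2$ for some maximal subgroup $L_0$ of $L$.
\end{lemma}
\begin{proof} We may assume that $r\ne p$. The space $[W,L]$ is the orthogonal sum of the spaces $C_{[W,L]}(L_0)$. Up to a linear character of $L$, an irreducible $EL$-submodule of $V$ is a tensor product of corresponding Weil modules and a module on which $L$ is trivial. If $|C_{[W,L]}(L_0)|=\ell^{2i}>1$, then the Weil character of $L/L_0$ has degree $\ell^i$ and a constant value $\pm1$ on the non-identity elements. So it contains every linear character of $L/L_0$, unless $\ell^i=r-1$. As $L$ is faithful on $W$, the tensor product contains every linear character of $L$.
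\end{proof}

\section{Quasisimple groups with many elements fixing a non-zero vector}\label{Simple}
In this section $T$ is a non-abelian simple group whose order is large in terms of $\epsilon$, and $\wt T$ is its universal cover. A group of Lie type has \emph{large rank} if its rank exceeds a suitable function of $\epsilon$, and \emph{bounded rank} otherwise. A random element of a group $H$ has \emph{density at most $\Lambda$} if it takes each value with probability at most $\Lambda/|H|$.

\begin{lemma}\label{Torus} Let $T$ be of Lie type over $\F_q$, but not $PSL_2(q)$ with $q$ odd. Then $\wt T$ has abelian subgroups $L\le R$, with $|R|\le m(T)^3$, such that the following hold.
\begin{enumerate}[(i)]
\item If $p\nmid q$, then $L$ fixes a non-zero vector in every irreducible $\K\wt T$-module. In large rank, so does $R$.
\item To each $s\in R$ one can assign a random element $s^*\in sL$ so that, when $s$ is uniform, a random conjugate of $s^*$ has density at most $m(T)^\epsilon$.
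\item If $q$ is even, then $|L|$ is an odd prime $r$ not dividing $|Z(\wt T)|$. If $r$ is a Fermat prime, then the rank is bounded and $\log(r-1)\le\sqrt{\log q}$.
\end{enumerate}
\end{lemma}
\begin{proof} Suppose first that the rank is large, and let the natural module be defined over $\F_{q'}$. Take $e$ as in case (b) of Section \ref{Comp}, so that $SL_{e+1}(q')\le\wt T$. Let $R$ be a Singer subgroup of $SL_e(q')$, and let $L\le R$ have order a primitive prime divisor $r$ of $q^e-1$. Then $r\equiv1\pmod e$ with $e$ odd, which gives (iii). The group $R$ acts semiregularly on the non-trivial characters of the unipotent subgroup $\F_{q'}^e$ of $SL_{e+1}(q')$, which gives (i). At least half of each coset $sL$ consists of elements of order divisible by $r$; let $s^*$ be uniform among these. Such an element has centraliser of order at most $q^c|R|$, and is conjugate to at most $2e$ elements of $R$. So the density in (ii) is at most $4eq^c\le m(T)^\epsilon$.

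Now let the rank be bounded, so that $q=\ell^f$ is large. Let $R$ be a maximal torus of a Borel subgroup. We shall choose $L$ so that every root has a large image on $L$. Then at least half of each coset $sL$ is regular, and we take $s^*$ uniform among these elements. The density in (ii) is then at most twice the order of the Weyl group.

If $q$ is even or $T$ is a Ree group, choose a large prime $r\mid q-1$ as follows. If $f$ is not a power of $2$, let $r$ be a primitive prime divisor of $\ell^f-1$. Otherwise let $r$ divide $2^e+1$, where $e$ is the largest power of $2$ not exceeding $\sqrt f$. Let $L$ be generated by a regular element of $R$ of order $r$. Then (iii) holds, and (i) holds because $L$ acts non-trivially on an abelian root subgroup.

In the remaining cases let $L=\gamma(\F_q^\times)$. Here $\gamma$ is a regular cocharacter of the maximal split torus, depending only on the type of $T$, such that $\langle\alpha,\gamma\rangle=1$ for some relative root $\alpha$. If the relative rank is at least $2$, we can choose $\gamma$ and $\alpha$ so that the root subgroup of $\alpha$ is abelian. Then $L$ acts semiregularly on its non-trivial characters, and (i) follows. For $SU_3(q)$, let $U$ be the unipotent radical, and take a non-zero weight space for a non-trivial character of $Z(U)$. Its stabiliser in $L$ is generated by $t=\gamma(-1)$. Since $[U,t]=U$, the element $t$ does not act on this space as a scalar. So $t$ has a non-zero fixed vector there, and (i) follows again.
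\end{proof}

\begin{lemma}\label{Coupling} There is an abelian subgroup $R\le\wt T$ of order at most $m(T)^3$, and a linear character $\chi_\theta$ of $R$ afforded by a line in each non-trivial irreducible $\K\wt T$-module $\theta$, with the following property. These modules can be divided into at most two classes, and for each class there is a random pair $(s,y)\in R\times\wt T$ such that, for every $\theta$ in the class:
\begin{enumerate}[(i)]
\item $s$ is uniform, and $y$ has density at most $(m(T)\dim\theta)^\epsilon$;
\item $\chi_\theta(s)$ is an eigenvalue of $y$ on $\theta$.
\end{enumerate}
If $T$ is alternating, or has large rank and characteristic other than $p$, then we may take $R=1$.
\end{lemma}
\begin{proof} Suppose first that $T$ is of Lie type in characteristic $p$. Let $R$ be a (twisted) Coxeter torus, let $\chi_\theta$ be any weight of $R$ on $\theta$, and let $y$ be uniform among the elements whose semisimple part is conjugate to $s$. By Steinberg \cite{St}, the number of unipotent elements centralising $s$ equals the number of rational maximal tori containing $s$. Counting the conjugates of our torus which contain $s$, we see that the density of $y$ is at most the index of $R$ in the normaliser of the algebraic torus. This index is at most a constant times the rank.

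In other characteristics we use Lemma \ref{Torus}, with $\chi_\theta$ trivial on $L$ and $y$ a random conjugate of $s^*$. In large rank $y$ always has eigenvalue $1$, so we may replace $R$ by $1$. For $\wt T=SL_2(q)$ with $q$ odd, let $R$ be the split torus, and let $y_0$ have order $3$. Two conjugates of $y_0$ generate $\wt T$ \cite[Lemma 3.1]{GS}. If $y_0$ had no eigenvalue $1$ on $\theta$, then it would satisfy a quadratic equation, forcing $\dim\theta\le2$, which is impossible. So we can let $y$ be a random conjugate of $s$ if $s\neq\pm1$, and of $sy_0$ if $s=\pm1$. Its density is at most $5$.

Finally, let $T=\alt(m)$. Choose $\ell\in\{3,5\}\setminus\{p\}$, and let $k$ be the largest odd integer with $\ell k\le m-2$. The group generated by $k$ disjoint $\ell$-cycles lifts to a subgroup $A\cong\F_\ell^k$ of $\wt T$, whose normaliser induces $\F_\ell^\times\wr\Sym(k)$ on it. Let $u\geq1$ be the largest size of the support of a weight of $A$ on $\theta$, and put $b=\lceil7/\epsilon\rceil$.

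The first class consists of the modules with $u>b$. For these $\dim\theta\geq2^u\binom ku\geq m^b$. The weight $(2,1,\dots,1,0,\dots,0)$ occurs, and has a regular orbit under the element of order $k$ which permutes the $\ell$-cycles cyclically. So this element has eigenvalue $1$. A random conjugate $y$ of it has density at most $cm^5$.

Now suppose that $u\le b$. Take a weight supported on the first $u$ cycles, and consider the corresponding eigenspace for the group generated by those cycles. The preimage of $\alt(m-\ell u)$ acts on this space. By the maximality of $u$, an $\ell$-cycle in this preimage acts trivially, and hence so does the whole preimage. So we let $y$ be uniform among the elements fixing at least $5b$ points. Its density is bounded in terms of $\epsilon$.
\end{proof}

\section{The proof of Theorem \ref{Linear}}\label{LinearProof}
A \emph{triple} $(G,V,\Pi)$ consists of a group $G$, an irreducible $\K G$-module $V$, and a permutation module $\Pi=\K\Omega$ in which $V$ has multiplicity at least $\mu$. We must measure the size of $\Pi$ with some care, in order to avoid losing a constant factor at every step of the induction.

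A \emph{mark} is a subgroup $A\le G$ with $C_V(A)=0$ which is either normal of prime order or a component of $G$. Put $R_A=A$ in the first case. If $A$ is any component, let $R_A$ be a Sylow $r_p(A/Z(A))$-subgroup of $A$. The $R_A$ are pairwise commuting $p'$-groups. Let $e_A\in\K G$ be the average of the elements of $R_A$, and define
$$e^*:=\prod_{A\text{ a mark}}(1-e_A),\qquad n^*:=\rk e^*,\qquad\Psi:=\lambda(G)(\dim V)^{c_1+1},$$
where $\rk$ denotes the rank on $\Pi$. If $G_1\le G$ contains all the marks, and $V_1$ is a composition factor of $V{\downarrow}_{G_1}$, then they remain marks of $(G_1,V_1,\Pi)$. So $n^*$ does not increase on passing to this triple.

\begin{lemma}\label{Kernel} Every triple $(G,V,\Pi)$ can be replaced by a triple $(G/C_G(V),V,\Pi')$ without increasing $\dim\Pi$ or $n^*$.
\end{lemma}
\begin{proof} We use induction on $|G|$. The marks centralise $N=C_G(V)$. If $N$ is not nilpotent, replace $G$ by the normaliser of a non-normal Sylow subgroup of $N$. Otherwise, let $M\le N$ be minimal normal in $G$. If $M$ is a $p'$-group, pass to $G/M$ and $C_\Pi(M)=\K[\Omega/M]$. If $M$ is a $p$-group, replace each $M$-orbit $\Delta$ by the group $M/C_M(\Delta)$, with $G$ acting by conjugation. A $p'$-element which stabilises $\Delta$ fixes a point of $\Delta$, so the Brauer character of $\Pi$ is unchanged. Now $M$ acts trivially, and we pass to $G/M$.
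\end{proof}

\begin{lemma}\label{Clifford} In each of the following situations, $V$ is induced from $U$, where $S$ is the stabiliser of $U$. Moreover, if $t=|G:S|$, then there is a triple $(S/C_S(U),U,\Pi')$ with $\dim\Pi'\le\dim\Pi$, whose invariants are at most $t\beta(G,V)$, $n^*/t$ and $\Psi/t$ respectively.
\begin{enumerate}[(i)]
\item $A$ is a nilpotent normal $p'$-subgroup, and $U\neq0$ is the sum of the irreducible $A$-submodules of $V$ with a given kernel $B$.
\item $T_1,\dots,T_j$ are the components of $G$, and $U\ne0$ is the sum of the irreducible $T_1\cdots T_j$-submodules on which the $T_i$ acting non-trivially are exactly those with $i$ in a given set $J$.
\end{enumerate}
In (i), we may replace $n^*$ by $\rk(e^*\phi)$, where $\phi$ is the sum of the central idempotents of $\K A$ belonging to the irreducible characters with kernel conjugate to $B$.
\end{lemma}
\begin{proof} The first assertion is Clifford's theorem. It gives the bound on $\beta$ and, with Lemma \ref{Lambda}(ii), the bound on $\Psi$.

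In (i), the marks centralise $A$. Consider the triple $(S/B,U,C_\Pi(B))$. Its marks include the images of the old marks, and the subgroups of prime order in the cyclic group $Z(A/B)$. So its invariant $n^*$ is at most $\rk(e^*\phi_B)$, where $\phi_B$ is the part of $\phi$ belonging to the kernel $B$. The $t$ idempotents $e^*\phi_{B^g}$ are orthogonal and have equal rank.

In (ii), put $B=\prod_{i\notin J}R_{T_i}$. By the Frattini argument, $N_S(B)$ and $S$ induce the same group on $U$. For the triple $(N_S(B)/B,U,C_\Pi(B))$, the invariant $n^*$ is at most the rank of
$$e^*\prod_{i\in J}(1-e_{T_i})\prod_{i\notin J}e_{T_i}.$$
The idempotents obtained in this way from the $t$ conjugates of $J$ are again orthogonal and of equal rank. In both cases we finish with Lemma \ref{Kernel}.
\end{proof}

Call a triple \emph{reduced} if $V$ is faithful, every abelian normal subgroup of $G$ is cyclic, every component is a mark, and $V$ occurs in $\K\Delta$ for every orbit $\Delta\subseteq\Omega$. By Lemmas \ref{Kernel} and \ref{Clifford}, every triple can be replaced by a reduced one without increasing $|G|$, $\dim\Pi$, $\Psi$ or $\beta n^*$.

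We fix the following notation for a reduced triple. Let $C$ be maximal among the abelian normal subgroups of $G$, and let $Q$ be the product of the components. The characteristic abelian subgroups of $C_{F(G)}(C)$ lie in $C$. So by P.~Hall's theorem on groups of symplectic type,
$$F^*(C_G(C))=C\circ Q\circ\prod_\ell E_\ell,$$
where each $E_\ell$ is trivial or a symplectic $\ell$-group normal in $G$. The centraliser of this group in $G$ is $C$. By the maximality of $C$, the space $W_\ell=E_\ell/Z(E_\ell)$ has no non-zero $G$-invariant totally isotropic subspace. In particular it is completely reducible. As $V$ occurs in every orbit, $C$ is semiregular on $\Omega$ and no component fixes a point of $\Omega$.

\begin{lemma}\label{Unmark} Let $A$ be a component in a reduced triple, generated by $\gamma$ conjugates of $R_A$. If $e$ is a product of idempotents $1-e_{B}$ for marks $B\neq A$, then $\rk e\le2\gamma\rk(e(1-e_A))$.
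\end{lemma}
\begin{proof} Let $D$ be the nilpotent group generated by these $R_B$, so that $e\Pi=\bigoplus e\K\Delta$, summed over the $D$-orbits $\Delta$. The group $A$ permutes the $D$-orbits. It stabilises none of them, since the centraliser of $D$ in $\Sym(\Delta)$ is soluble. So on each $A$-orbit of the $\Delta$, the group $R_A$ moves a proportion at least $1/\gamma$. Hence $R_A$ fixes a subspace of $e\Pi$ of dimension at most $(1-1/2\gamma)\rk e$.
\end{proof}

If $T=A/Z(A)$, then $\gamma\le\log|T|$, and $\gamma\le2$ for large alternating groups by Jordan's theorem on prime cycles. So $\gamma\le m(T)^{o(1)}$.

\begin{prop}\label{Key} For each $\epsilon>0$ there is $\delta>0$ such that every triple satisfies $\beta(G,V)\,n^*\,\Psi^\epsilon\geq\delta\mu$.
\end{prop}
\begin{proof} We use induction on $|G|$, and assume that the triple is reduced. The constant $\delta$ is fixed in Step 7. ``Bounded'' means bounded in terms of $\epsilon$, and ``large'' means large in terms of $\epsilon$ and the bounds from earlier steps. We apply Lemmas \ref{Extra}, \ref{Torus} and \ref{Coupling} with $\epsilon/10$ in place of $\epsilon$.

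Note that we are done by induction if we find $\Gamma>1$, a subgroup $G_1$ containing all the marks, and a composition factor $V_1$ of $V{\downarrow}_{G_1}$, such that
\begin{equation}\label{Done}\lambda(G_1)\le\lambda(G)/\Gamma\qquad\text{and}\qquad\beta(G,V)\geq\Gamma^{-\epsilon}\beta(G_1,V_1).\end{equation}

\smallskip\noindent\emph{Step 1: we may assume that each component has bounded order.}
Let $N=T_1\cdots T_j$ be the product of a conjugacy class of components with large simple quotient $T$. Regard $N$ as a quotient of $\wt T^j$, so that $G$ maps to $\Aut(\wt T)\wr\Sym(j)$. Let $\theta_1\otimes\dots\otimes\theta_j$ be an irreducible $N$-submodule of $V$, and let $J$ be the set of $i$ for which $\theta_i$ is in the first class of Lemma \ref{Coupling}.

Let $H$ be the stabiliser of $J$ in the preimage of $\Inn(\wt T)\wr\Sym(j)$. Then $|G:H|\le(2|\Out(T)|)^j$, and $H$ is a quotient of $\wt T^j\rtimes H_0$, where $H_0\le H$ is the preimage of $\Sym(j)$. The $H$-submodule generated by our chosen module has the form
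$$U=\bigoplus_\sigma(\sigma_1\otimes\dots\otimes\sigma_j)\otimes Y_\sigma,$$
where $\sigma$ runs over the $H_0$-orbit of $(\theta_1,\dots,\theta_j)$ and $H_0$ permutes the tensor factors. Replace each $\sigma_i$ by a fixed line affording $\chi_{\sigma_i}$. This gives a module $U_1$ for the image $G_1$ of $R^j\rtimes H_0$, of dimension $\dim U/\prod\dim\theta_i$.

Fix $h\in H_0$. Up to conjugacy, an element of $\wt T^jh$ or of $R^jh$ is determined by its products along the cycles of $h$, and these products are independent and uniform. For each cycle choose independently a pair $(s,y)$ as in Lemma \ref{Coupling}. Let $\mathbf s\in R^j$ and $\mathbf y\in\wt T^j$ have these entries in one position of each cycle, and $1$ elsewhere. Along each cycle, replace the lines above by eigenlines of $y$ with the same eigenvalues as $s$. We obtain a subspace of $U$ on which $\mathbf yh$ acts as $\mathbf sh$ does on $U_1$. Hence, for any composition factor $V_1$ of $U_1$,
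$$\beta(G,V)\geq(2|\Out(T)|)^{-j}\prod_i(m(T)\dim\theta_i)^{-\epsilon/10}\,\beta(G_1,V_1).$$
The group $G_1$ contains every mark other than the $T_i$, so by Lemma \ref{Unmark} the invariant $n^*$ grows by a factor of at most $m(T)^{\epsilon j/10}$. By Lemma \ref{Lambda}(ii) and the bound on $|R|$, we have $\lambda(G_1)\le\lambda(G)m(T)^{-j}$. So $\Psi$ falls by a factor of at least $\prod_im(T)\dim\theta_i$, and induction applies.

\smallskip\noindent\emph{Step 2: we may assume that $|Q|$ is bounded.}
Let $N=T_1\cdots T_j$ be the product of all the components with a given simple quotient, and suppose that $j$ is large. Any product of the $T_i$ has cyclic centre of bounded exponent, so Lemma \ref{Local} applies. Take $A=\prod R_{T_i}$ and $G_1$ as in Lemma \ref{Supp}. Then $\beta(G,V)\geq2^{-\epsilon j}\beta(G_1,V)$ and $\lambda(G_1)\le2^{-j}\lambda(G)$.

Choose a composition factor $V_1$ of $V{\downarrow}_{G_1}$ with an irreducible $A$-submodule on which every $R_{T_i}$ acts non-trivially. Apply Lemma \ref{Clifford}(i) to $(G_1,V_1,\Pi)$ and $A$. Since $\phi e_{T_i}=0$ for all $i$, and the other marks lie in $G_1$, the resulting triple has invariant at most $n^*/t$. So induction applies.

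\smallskip\noindent\emph{Step 3: removing supplemented symplectic groups.}
If $\ell$ is odd, then $\Aut(E_\ell)=W_\ell\rtimes GSp(W_\ell)$. So $G=E_\ell G_1$, where $C_G(E_\ell)\le G_1$ and $G_1\cap E_\ell=Z(E_\ell)$. If $\dim W_\ell$ is large, then Lemma \ref{Extra} gives (\ref{Done}) with $\Gamma=|W_\ell|$. So we may assume that $\dim W_\ell$ is bounded for all odd $\ell$.

For $\ell=2$, let $G_1$ be minimal among the supplements to $E_2$ which contain $C_G(E_2)$. Put $E=G_1\cap E_2$ and $W=E/Z(E_2)$. Then $W$ is $G$-invariant, so $W_2=W\perp W^\circ$. Let $E^\circ$ be the preimage of $W^\circ$. As before, we may assume that $\dim W^\circ$ is bounded.

Put $X=G/C_G(W)$. We claim that $F(X)=1$. Complete reducibility gives $O_2(X)=1$. If $X$ had a non-trivial normal $r$-subgroup with $r$ odd, we could lift it to a Sylow $r$-subgroup of its preimage in $G_1/C_{G_1}(E)$. The normaliser of this lift would give a smaller supplement, a contradiction. Thus $F^*(X)$ is a direct product of non-abelian simple groups.

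\smallskip\noindent\emph{Step 4: we may assume that $\dim[W,T]$ is at most a bounded multiple of $(\log|T|)^3$ for every component $T$ of $X$.}
Let $T_1,\dots,T_j$ be the conjugates of $T$, and put $d=\dim[W,T]$. At most $\log d$ of the $T_i$ act non-trivially on any irreducible $\prod T_i$-submodule of $W$. Hence
\begin{equation}\label{Support}\dim[W,T_1\cdots T_j]\geq jd/\log d.\end{equation}
Let $R\ne1$ be a Sylow subgroup of odd order in $\prod T_i$. At most $\log|T|$ conjugates of $R$ generate $\prod T_i$, so $\dim[W,R]\geq jd/(\log d\log|T|)$.

Lift $R$ to a Sylow subgroup of its preimage in $G/C_G(E)$, and let $G_1$ be the preimage in $G$ of the normaliser of this lift. Let $E_1\le E$ be the preimage of $[W,R]$. Then $|G:E_1G_1|\le|T|^j$ and $E_1\cap G_1=Z(E)$. If $d/(\log|T|)^3$ is large, then Lemmas \ref{Lambda}(ii) and \ref{Extra} give (\ref{Done}) with $\Gamma=|[W,R]|^{1/2}$.

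In particular, by the Landazuri--Seitz bounds, every large component of $X$ is now alternating or of Lie type in characteristic $2$.

\smallskip
Let $K$ be the centraliser in $G$ of $C$, $Q$, $E^\circ$ and all the $E_\ell$ with $\ell$ odd. Then $C_K(W)=CE$, so $X_0:=K/CE$ is a normal subgroup of $X$.

\smallskip\noindent\emph{Step 5: we may assume that $|X_0|$ is bounded.}
It suffices to bound the orders and the number of the components of $X_0$.

Suppose first that $T_1,\dots,T_j$ is a conjugacy class of components isomorphic to a large group $T$. If $T$ is of Lie type, take the images in $T$ of the groups $L\le R$ of Lemma \ref{Torus}, and put $\Lambda=m(T)^{\epsilon/10}$. If $T=\alt(m)$, let $R=L$ be generated by an $r$-cycle $s^*$, where $r\in[m-m^{0.6},m-3]$ is a prime but not a Fermat prime. Then Lemma \ref{Torus}(ii) holds with density $\Lambda=m(m-r)!$.

Let $N$ be the product of $E$ and the perfect residual of the preimage of $\prod T_i$ in $K$, and put $O=N\cap CE$. Then $O/E$ is a quotient of the Schur multiplier of $T^j$, so $r=|L|$ does not divide $|O|$. Let $H_1\le H$ be the preimages in $G$ of $R\wr\Sym(j)$ and $\Inn(T)\wr\Sym(j)$. Lift $L^j$ to an elementary abelian subgroup $\hat L\le N$. Put $G_1=N_{H_1}(\hat L)$, and let $E_1\le E$ be the preimage of $[W,\hat L]$. Then $G_1$ contains the marks, and $O=E_1(G_1\cap O)$.

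We claim that $C_V(\hat L)\neq0$. By Lemmas \ref{HallHigman} and \ref{Torus}(iii), we need only consider groups of bounded rank over $\F_q$, and show that a non-zero space $C_{[W,\hat L]}(L_0)$ has dimension greater than $2\sqrt{\log q}$. By Steinberg's tensor product theorem, the endomorphism field of a non-trivial irreducible $\prod T_i$-submodule of $W$ has degree at least $\log q/\log d$ over $\F_2$, where $d=\dim[W,T_1]$. Our space has a non-zero summand which is a vector space over such a field. Since $\log d=O(\log\log q)$ by Step 4, the claim follows.

Let $V_1$ be a composition factor of the $G_1$-module $C_V(\hat L)$. Take $g\in G_1$ and $z\in E_1$ uniformly. Choose $x\in\hat L$ so that multiplication by $x$ replaces each cycle product $s\in R$ of $g$ by $s^*$. Then $zxg$ is uniform on its coset modulo $O$, and a random $N$-conjugate of it has density at most $\Lambda^j$ in $H$. Also $f_V(xg)\geq f_{V_1}(g)$. By Lemma \ref{Extra}, or trivially if $|E_1|$ is bounded, we get
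$$\beta(G,V)\geq\eta\,(\Lambda|\Out(T)|)^{-j}\,|[W,\hat L]|^{-\epsilon/10}\,\beta(G_1,V_1),$$
where $\eta>0$ depends only on $\epsilon$. In the alternating case two conjugates of $L$ generate $T$ and $d\geq m-2$, so (\ref{Support}) gives $\Lambda^j\le|[W,\hat L]|^{\epsilon/10}$. In both cases (\ref{Done}) holds with $\Gamma=m(T)^j|[W,\hat L]|$.

Now let $T_1,\dots,T_j$ be all the components of $X_0$ isomorphic to a group $T$ of bounded order, and suppose that $j$ is large. Let $N_i$ be the perfect residual of the preimage of $T_i$ in $K$. It centralises the preimage in $E$ of $C_W(T_i)$, and $\dim[W,T_i]$ is bounded by Step 4. So $|N_i:N_i\cap C|$ is bounded, and hence so is $|N_i|$, by Schur's theorem.

If $[W,T_i]\cap[W,T_k]=0$, then $[N_i,N_k]\le C$, and so $[N_i,N_k]=1$ by the three subgroups lemma. For each $i$ this holds for all but boundedly many $k$. A product of some of the $N_i$ has bounded exponent, and its centre lies in $C$. Thus Lemma \ref{Local} applies to $N=\prod N_i$. Lemma \ref{Supp}, applied modulo $N\cap CE$, now gives (\ref{Done}) with $\Gamma=2^j$.

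\smallskip\noindent\emph{Step 6: we may assume that $W_\ell=0$ for all large primes $\ell$.}
Suppose that $\ell$ is large and $W_\ell\ne0$. We use the theorem of Larsen and Pink \cite{LP}. A finite linear group of bounded dimension in characteristic $\ell$ has no large non-abelian composition factors except groups of Lie type in characteristic $\ell$. If it is completely reducible, then it has either an abelian normal subgroup of bounded index, or a component of Lie type in characteristic $\ell$. Apply this to $G/C_G(W_\ell)$.

In the first case, let $H$ be the preimage of the abelian subgroup, and let $A\le E_\ell$ be the preimage of an irreducible $H$-submodule $U$ of $W_\ell$. If $U$ is totally isotropic, apply Lemma \ref{Clifford}(i) to $A$ and a composition factor of $V{\downarrow}_H$. The group $E_\ell$ permutes the relevant kernels in an orbit of length $|U|$, so $\Psi$ falls by a factor of at least $\ell$. This outweighs the bounded loss in passing to $H$.

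If $U$ is non-degenerate, write $H=AG_1$ as in Step 3. An element $g\in G_1$ either has no non-zero fixed vector on $U$, or centralises $A$. In the former case every coset of $Z(A)$ in $Ag$ is conjugate to $Z(A)g$. In the latter case, if $x\in A$ is not central, then $xg$ is conjugate to $zxg$ for all $z\in Z(A)$. Therefore
$$\dim C_V(xg)=\ell^{-1}\dim C_V(g^\ell)=\E_{z\in Z(A)}\dim C_V(zg).$$
By concavity $\beta(H,V)\geq\beta(G_1,V)/2$, and (\ref{Done}) holds with $\Gamma=\ell$.

In the second case, let $N$ be minimal among the subnormal subgroups of $G$ which map onto the component. Then $N$ is perfect and has a unique maximal normal subgroup $M$, and $T=N/M$ is of Lie type over a field $\F_q$ of characteristic $\ell$. As $\ell$ is large, $N$ centralises $C$, $Q$, $E^\circ$ and $E_{\ell'}$ for all odd $\ell'\neq\ell$.

We claim that $N$ centralises $E$ too. Otherwise its image $\overline N$ in $X$ is non-trivial, and $F^*(\overline N)$ is a product of components of $X$. By Step 4 we have $\overline N\not\cong T$, so $F^*(\overline N)$ lies in the image of the perfect residual of $M$. This residual centralises $E_\ell$, so $F^*(\overline N)\le X_0$. Then $|\overline N|$ is bounded by Step 5, a contradiction.

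It follows that $C_N(W_\ell)\le CE_\ell$. So the supplement to $E_\ell$ found in Step 3 has a component $\hat T$ which covers $T$ and acts non-trivially on $W_\ell$. Let $D$ be the centraliser of $\hat T$ in that supplement. Both $|\Out(T)|$ and the number of conjugates of $\hat T$ are bounded, so $H=E_\ell\hat TD$ has bounded index in $G$.

By St\o rmer's theorem, $q^2-1$ has a large prime factor $r$. The principal $SL_2(q)$ therefore provides a subgroup $L\le\hat T$ generated by a regular element of order $r$. Let $R$ be the maximal torus containing $L$, and put $G_1=C_{E_\ell}(L)RD$. This group contains the marks and centralises $L$, and $C_V(L)\neq0$ by Lemma \ref{HallHigman}.

Given $g\in G_1$, for all but boundedly many $x\in L$ the element $xg$ has regular $\hat T$-part and fixes no non-zero vector of $[W_\ell,L]$. Take $g$ uniform, and $x$ uniform among these elements. A random conjugate of $xg$ then has bounded density in $H$. So (\ref{Done}) holds with $\Gamma=\ell$, for any composition factor $V_1$ of $C_V(L)$.

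\smallskip\noindent\emph{Step 7: conclusion.}
Now $G/K$ embeds in the product of $\Aut(C)$ and a group of bounded order, so $[X,X]$ is bounded. Its centraliser in $X$ is nilpotent and normal, hence trivial. So $|X|$ is bounded. If $\dim W>2|X|$, then the Chevalley--Warning theorem gives a non-zero $w\in W$ orthogonal to all its images under $X$. These images would span an invariant totally isotropic subspace. Hence $\dim W$ is bounded.

Thus the centraliser $H$ of $Q\prod E_\ell$ has bounded index in $G$, and $C_H(C)=C$. A composition factor $U$ of $V{\downarrow}_H$ is induced from a faithful character of the $p'$-group $C$, so it is projective. Its multiplicity in $\K[H/S]$ is therefore $\dim C_U(S)$. Let $S_1,S_2,\dots$ be point stabilisers for the $H$-orbits on $\Omega$. Then $\sum\dim C_U(S_i)\geq\mu$, so
$$\beta(H,U)\geq\max_i\frac{\min\{\dim C_U(S_i),\mu\}}{|H:S_i|}\geq\frac\mu{|\Omega|}.$$
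Since $C$ is semiregular and $|Q|$ is bounded, Lemma \ref{Unmark} shows that $|\Omega|$ is at most a bounded multiple of $n^*|C|/\varphi(|C|)$, where $\varphi$ is Euler's function. Finally, $|C|/\varphi(|C|)$ is at most a bounded multiple of $|C|^\epsilon\le\Psi^\epsilon$. This defines $\delta$, and completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Linear}] Since $\beta n\geq\beta n^*$, it suffices to show that $\beta n^*\geq\delta_\epsilon\mu n^{-\epsilon}$ for reduced triples with $\dim\Pi\le n$. By Proposition \ref{Key}, we need only check that $\Psi\le n^c$ for these.

Let $T_1,\dots,T_j$ be the simple quotients of the components. We have $\dim V\le n$ and $|G:C_G(C)|\le|C|\le n$. The tensor decomposition of an irreducible $F^*(C_G(C))$-submodule gives $\prod|W_\ell|\le n^2$ and $2^j\le n$. No component fixes a point, so $\prod m(T_i)\le n$.

The quotient of $C_G(C)$ by its generalised Fitting subgroup is a subdirect product of completely reducible groups on the $W_\ell$, and of an extension of a soluble subgroup of $\prod\Out(T_i)$ by a subgroup of $\Sym(j)$. Hence $\lambda(G)\le n^c$ by Lemma \ref{Lambda}(i).
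\end{proof}

\section{The proof of Theorem \ref{Main}}\label{MainProof}
One more lemma is needed, to account for cohomology.

\begin{lemma}\label{Cohom} Let $V$ be a faithful irreducible $\K H$-module which is a composition factor of a permutation module of dimension $n$, and let $h=\dim\Hc^1(H,V)$. Then $\E_{g\in H}\min\{\dim C_V(g),h\}\geq\delta'_\epsilon\,h\,n^{-1-\epsilon}$, where $\delta'_\epsilon>0$ depends only on $\epsilon$.
\end{lemma}
\begin{proof} Assume that $h>0$. We begin with the usual reduction (compare \cite[Lemma 9]{AL}). By inflation--restriction and the K\"unneth formula, a minimal normal subgroup $T_1\times\dots\times T_j\cong T^j$ of $H$ is non-abelian, and $V$ is induced from the $N_H(T_1)$-module $V_1=[V,T_1]$. By Shapiro's lemma, $\Hc^1(H,V)\cong\Hc^1(T_1,V_1)^{N_H(T_1)}$. So $C_H(T_1)$ has a non-zero fixed vector on $V_1$, and hence acts trivially on it.

Thus $V_1$ is a sum of at most $|\Out(T)|$ irreducible $T$-modules, and $h\le\dim V_1\le n/j$ because $T$ is $2$-generated. Also $jm(T)\le n$. With probability at least $1/(j|\Out(T)|)$, a random element of $H$ lies in $T_1C_H(T_1)$, and it then acts on $V_1$ as a uniform element of $T$.

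If $T$ has bounded order or bounded rank, then $\dim\Hc^1(T,\theta)$ is bounded for irreducible $\theta$ \cite{GT,PS}. So $h\le n^{o(1)}$, and we apply Theorem \ref{Linear} with $\mu=1$. If $T$ is a large alternating group, or has large rank and characteristic other than $p$, then by Lemma \ref{Coupling} a proportion at least $n^{-2\epsilon}$ of its elements have eigenvalue $1$ on $V_1$. This suffices, as $h\le n/j$.

Finally, let $T$ have large rank $k$ over a field $\F_q$ of characteristic $p$. Its $p$-elements have proportion at least $q^{-k}\geq1/m(T)$. Their orders are at most $p(2k+1)\le n^\epsilon$, so they fix subspaces of $V_1$ of dimension at least $hn^{-\epsilon}$. In each case the result follows on rescaling $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}] We may assume that $n$ is large. Take $k=\lceil n^{1+\epsilon}\rceil$ independent random elements $g_1,\dots,g_k$ of $G$. We show that they invariably generate $G$ with probability at least $1/2$, which gives $C(G)\le2k$. Say that a maximal subgroup $M$ \emph{survives} if each $g_i$ lies in a conjugate of $M$. We sort the maximal subgroups by the socle of $G/\mathrm{Core}_G(M)$, noting that a chief series of $G$ has length at most $n^2$.

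Suppose first that this socle is an abelian chief factor $V$. Let $q=|\End_G(V)|$, and take dimensions over $\End_G(V)$. Let $d$ be the number of factors in a chief series which are isomorphic to $V$, and put $h=\dim\Hc^1(G/C_G(V),V)$. Then $M$ is the zero set of a cocycle $\xi:G\to V$ which maps $C_G(V)$ onto $V$. So there are at most $|\Hc^1(G,V)|\le q^{d+h}$ conjugacy classes of such $M$.

An element $g$ lies in a conjugate of $M$ if and only if $\xi(g)\in[V,g]$. Given the cosets $g_iC_G(V)$, the probability that $M$ survives is therefore $q^{-\sum\dim C_V(g_i)}$. Put $\mu=\max\{d,h\}$. By Theorem \ref{Linear} and Lemmas \ref{Chief}, \ref{Kernel} and \ref{Cohom}, the independent variables $\min\{\dim C_V(g_i),\mu\}/\mu\in[0,1]$ have mean at least $n^{-1-\epsilon/2}$. By Chernoff's inequality, $\sum\dim C_V(g_i)\geq2\mu+10\log n$ with probability at least $1-n^{-10}$. So some $M$ belonging to $V$ survives with probability at most $2n^{-10}$.

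Now suppose that the socle is non-abelian. The core of $M$ is the intersection of the centralisers of at most two chief factors, so there are at most $n^4$ possible cores. Fix one, factor it out, and let $N=T_1\times\dots\times T_j\cong T^j$ be a minimal normal subgroup. A quotient with no non-trivial abelian normal subgroup has a faithful action of degree at most $n$ \cite{KP}, so $jm(T)\le n$. Since $G=MN$, we need only consider $N$-conjugates of $M$. We shall use the fact that every automorphism of a non-soluble group has a non-trivial fixed point \cite{Row}. There are three cases.
\begin{enumerate}[(a)]
\item $M\cap N=1$. In each coset of $N$, the elements conjugate into $M$ form a single $N$-class, and so they make up at most half of the coset. There are at most $|N|^c\le(n!)^c$ core-free maximal subgroups of index $|N|$ \cite[Theorem 1.3]{Lub}. So one of them survives with probability at most $2^{-k}(n!)^c$.

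\item $M\cap N$ projects onto a proper non-trivial subgroup $D$ of $T_1$. Each $g_i$ normalises $T_1$ and induces an inner automorphism $y_i$ on it with probability at least $1/(j|\Out(T)|)\geq1/n$, and $y_i$ is then uniform. If $M$ survives, then all these $y_i$ lie in conjugates of $N_{T_1}(D)<T_1$, so they do not invariably generate $T_1$. But $C(T)$ is bounded by an absolute constant \cite{KLS,ALT}. So the probability that any such $M$ survives is at most $n^{-10}$.

\item $M\cap N$ projects onto $T_1$. Then it is a product of diagonal subgroups, and it links $T_1$ with some $T_a\neq T_1$ by an isomorphism $\psi$. There are at most $j|\Out(T)|\le n$ choices for $a$ and the coset $\psi\Inn(T_a)$. Let $g$ normalise $T_1$, and let $u$ be the length of the $\langle g\rangle$-orbit of $T_a$. If $g$ is conjugate into $M$, then the automorphisms induced by $g^u$ on $T_1$ and on $T_a$ correspond under $\psi$, up to conjugacy by $T_a$. As $g$ varies in its coset of $N$, the second automorphism is uniform in a coset of $\Inn(T_a)$ and independent of the first. So the condition fails with probability at least $1/2$. Hence some such $M$ survives with probability at most $n(1-1/2n)^k$.
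\end{enumerate}
Summing over the abelian chief factors and over the cores, we see that some maximal subgroup survives with probability less than $1/2$. This completes the proof.
\end{proof}

\end{document}
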